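\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\newenvironment{Remarks}
{\subsection*{Remarks}\begin{enumerate}}{\end{enumerate}\smallskip}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[A short proof of the linearization theorem]
{A short proof of the linearization theorem for Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of the linearization theorem of Ginzburg,
Guillemin and Karshon \cite{GGK1}. The proof rests on the following
elementary fact:

\begin{theorem}\label{graph}
Let $S^1$ act by isometries on an oriented Riemannian manifold $M$, with
generating vector field $\xi$ and with a discrete set of fixed points. Then
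\begin{equation}\label{W}
W=\{(x,v,t)\ :\ x\in M,\ v\in T_xM,\ 0\le t\le 1,\ \ (1-t)\,\xi(x)=t\,v\}
\end{equation}
is an oriented $S^1$-manifold with boundary
$$
\partial W=M\ \sqcup\ -\coprod_{p\in M^{S^1}}T_pM .
$$
It carries an invariant one-form $\lambda$ such that
$$
\lambda(\xi_W)=|v|^2,\qquad \lambda|_M=0,\qquad
\lambda|_{T_pM}=\langle v,A_p^{-1}dv\rangle .
$$
Here $\xi_W$ generates the action on $W$, and $A_p$ generates the isotropy
action on $T_pM$.
\end{theorem}

\begin{Remark}
For $t>0$ the slice of $W$ at $t$ is the graph of $(1/t-1)\xi$. At $t=1$
this is the zero section of $TM$. As $t\to0$ the graph escapes to infinity,
except over the zeros of $\xi$, where it tends to the whole fiber.
Degenerating a graph in this way is MacPherson's idea \cite{Mac}; it is a
form of deformation to the normal cone \cite[Remark 5.1.1]{Ful}.
\end{Remark}

\begin{proof}
Let $\nabla$ be the Levi-Civita connection and put $Au=\nabla_u\xi$. Write a
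tangent vector to $TM\times[0,1]$ at $(x,v,t)$ as
$(\dot x,\dot v,\dot t)\in T_xM\oplus T_xM\oplus\RR$, where $\dot v$ is the
covariant derivative. The circle acts on $TM$ by differentials, fixes $t$,
and preserves $W$. Since $\nabla$ is torsion-free, the generator of this
action is $(\xi,Av,0)$. Thus $A$ is skew, and at a fixed point $p$ it
generates the isotropy action. There it is invertible, because a nonzero
fixed vector would be tangent to a geodesic of fixed points. It follows that
$$
L=t+(1-t)A\colon\ T_xM\to T_xM
$$
\emph{is invertible at every point of $W$}: if $t>0$, then
$\langle Lu,u\rangle=t|u|^2$, and if $t=0$, then $x$ is a fixed point.

The derivative of $(1-t)\xi(x)-tv$ along $(u,-u,0)$ is $Lu$. So the equation
in \eqref{W} is transverse, also on each slice $t=\mathrm{const}$, and $W$
is a manifold with boundary. The boundary consists of the zero section $M$
at $t=1$ and the spaces $T_pM$ at $t=0$. Moreover, the vectors $(u,-u,0)$
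form a complement to $TW$. They are also the kernel of the surjection
$(\dot t,\dot x+\dot v)$. Hence, with $\tau=\dot x+\dot v$ and
$\pi(x,v,t)=x$, we have an equivariant isomorphism
\begin{equation}\label{frame}
(dt,\tau)\colon\ TW\ \cong\ \RR\oplus\pi^*TM .
\end{equation}
Use it to orient $W$. On vectors tangent to $M$ or to $T_pM$ the map $\tau$
is the identity, so the boundary orientations are as stated.

Now define
\begin{equation}\label{lambda}
\lambda=(1-t)\,\langle v,L^{-1}\tau\rangle .
\end{equation}
This form is smooth and invariant. It vanishes at $t=1$ and restricts to
$\langle v,A_p^{-1}dv\rangle$ at $t=0$. Finally, by \eqref{W},
$$
(1-t)\,\tau(\xi_W)=(1-t)\xi+(1-t)Av=tv+(1-t)Av=Lv ,
$$
so $\lambda(\xi_W)=|v|^2$.
\end{proof}

Before bringing in two-forms we recall the notion of cobordism used in
\cite{GGK1}.

\begin{Definition}
A \emph{Hamiltonian $S^1$-space} $(M,\omega,\phi)$ is an oriented
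$S^1$-manifold with an invariant closed two-form $\omega$ and a function
$\phi$ satisfying $\iota_\xi\omega=-d\phi$.\footnote{The form may be
degenerate, and the orientation need not be related to it. The sign is that
for which the rotation of $(\CC,\sqrt{-1}\,dz\wedge d\bar z)$ has moment map
$|z|^2$.} The same definition applies to orbifolds, with or without
boundary. Two compact Hamiltonian orbifolds $M_1$ and $M_2$ are
\emph{cobordant} if some compact Hamiltonian orbifold has boundary
$M_1\sqcup -M_2$ and induces on it the given actions, two-forms and moment
maps.
\end{Definition}

Non-compact spaces are compared by means of Lerman's cuts \cite{Ler}. The
\emph{cut} of $(X,\Omega,\Phi)$ at $a$ is the quotient
$$
X^a=\{(w,z)\in X\times\CC\ :\ \Phi(w)+|z|^2=a\}/S^1
$$
by the diagonal action. We include the standard verification that this makes
sense, allowing $X$ to have a boundary.

\begin{lemma}\label{cut}
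Suppose that $\Phi$ is proper and bounded below, and that $a$ is a regular
value of both $\Phi$ and $\Phi|_{\partial X}$. Then $X^a$ is a compact
Hamiltonian $S^1$-orbifold, and $\partial(X^a)=(\partial X)^a$.
\end{lemma}

\begin{proof}
Put $\Psi=\Phi+|z|^2$ and
$\widetilde\Omega=\Omega+\sqrt{-1}\,dz\wedge d\bar z$, and let $\zeta$
generate the diagonal action, so that
$\iota_\zeta\widetilde\Omega=-d\Psi$. The value $a$ is regular for $\Psi$ on
$X\times\CC$ and on $\partial X\times\CC$. Hence $Z=\Psi^{-1}(a)$ is a
compact manifold with boundary $Z\cap(\partial X\times\CC)$. Along $Z$ we
have $d\Psi\ne0$, and therefore $\zeta\neq0$, so $X^a=Z/S^1$ is an orbifold.
The restriction of $\widetilde\Omega$ to $Z$ is basic. It descends to $X^a$,
as do $\Phi$ and the action on the first factor. The normal to $Z$ and the
vector $\zeta$ give a splitting
\begin{equation}\label{split}
T(X\times\CC)|_Z\ \cong\ q^*TX^a\oplus\RR^2 ,
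\end{equation}
where $q$ is the quotient map, and this orients $X^a$. Each of these steps
commutes with restriction to the boundary.
\end{proof}

\begin{Definition}
Two Hamiltonian $S^1$-spaces whose moment maps are proper and bounded below
are \emph{cobordant} if their cuts at $a$ are cobordant for every $a$ at
which the cuts are defined, that is, for every common regular value.
\end{Definition}

Let $(M,\omega,\phi)$ be a Hamiltonian $S^1$-space of dimension $2d$, with
$\phi$ proper and bounded below. Suppose that its fixed points
$p_1,p_2,\dots$ are isolated; there may be infinitely many. For each $k$ fix
any orientation-preserving real linear isomorphism
\begin{equation}\label{coord}
T_{p_k}M\cong\CC^d
\end{equation}
under which $e^{i\theta}$ multiplies the coordinate $z_r$ by
$e^{im_{rk}\theta}$. The integers $m_{rk}$ are nonzero. With
$\epsilon_{rk}=\operatorname{sgn}m_{rk}$, put
$$
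\omega_k=\frac{\sqrt{-1}}2\sum_r\epsilon_{rk}\,dz_r\wedge d\bar z_r ,
\qquad
\phi_k=\phi(p_k)+\frac12\sum_r|m_{rk}|\,|z_r|^2 ,
$$
and give $\CC^d$ the complex orientation. The first assertion below is the
main theorem of \cite{GGK1}.

\begin{theorem}[Linearization theorem]\label{main}
The Hamiltonian $S^1$-spaces $(M,\omega,\phi)$ and
$\coprod_k(\CC^d,\omega_k,\phi_k)$ are cobordant. In fact, they bound a
single Hamiltonian manifold $(W,\Omega,\Phi)$ whose cut at every regular
value of $\phi$ is a cobordism between their cuts.
\end{theorem}

\begin{proof}
Choose a Riemannian metric on $M$ which at each $p_k$ is given by
\begin{equation}\label{metric}
|v|^2=\frac12\sum_r|m_{rk}|\,|z_r|^2 ,
\end{equation}
and average it over $S^1$; this does not change it at the $p_k$. Take $W$
and $\lambda$ from Theorem \ref{graph}, and set
\begin{equation}\label{forms}
\Omega=\pi^*\omega+d\lambda,\qquad \Phi=\phi(x)+|v|^2 .
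\end{equation}
Since $\lambda$ is invariant,
$\iota_{\xi_W}d\lambda=-d(\lambda(\xi_W))=-d|v|^2$. So $\Phi$ is a moment
map for $\Omega$. It is proper and bounded below on $TM\times[0,1]$, and
hence on the closed subset $W$.

On $M$ the pair \eqref{forms} restricts to $(\omega,\phi)$. On $T_{p_k}M$
the map $\pi$ is constant, and $A_{p_k}$ multiplies $z_r$ by $im_{rk}$. By
\eqref{metric},
$$
\lambda|_{T_{p_k}M}
=\frac12\sum_r\epsilon_{rk}\operatorname{Im}(\bar z_r\,dz_r),
$$
so there the pair restricts to $(\omega_k,\phi_k)$.

Let $a$ be a regular value of $\phi$. By Lemma \ref{cut}, it remains to
check that $a$ is regular for $\Phi$ and for $\Phi|_{\partial W}$. Suppose
that $\Phi(x,v,t)=a$. If $t=1$ there is nothing to prove. If $t<1$, then
$v\neq0$, for otherwise $\xi(x)=0$, and $x$ would be a critical point of
$\phi$ at the level $a$. We can now change $|v|^2$ to first order while
keeping $x$ fixed. If $t=0$, we scale $v$, which keeps us in $\partial W$.
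If $0<t<1$, we vary $t$ in $v=(1/t-1)\xi(x)$.
\end{proof}

\begin{Remarks}
\item
The theorem was announced in \cite{GGK1}, where the cobordisms come from
removing balls from $M\times\CC$ and dividing by the circle. The shortest
earlier proof known to us is Karshon's \cite{Kar}, and the idea of using one
non-compact cobordism with a proper moment map is hers. She removes
half-balls around the fixed points from $M\times(0,1]$ and adds to $\phi$ a
function which blows up at the open end. The new boundary components are
diffeomorphic to the $T_pM$ but do not yet carry the standard moment maps.
A second cobordism corrects this, and the two are composed. To reach a
prescribed regular level she passes to a nearby level which is regular on the
cobordism, and returns by a further cobordism. Her argument treats abstract
moment maps and cohomology classes. Versions with two-forms are in
\cite[Chapter 4]{GGK2} and \cite{HK}.

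\item
The proof above has no excision, tubular neighborhood or composition of
cobordisms, and it perturbs neither the level nor the two-form. The only
choice is a metric. The boundary is exactly the linear model, and the
invertibility of the one operator $L$ gives the smooth structure, the
orientation and the form $\lambda$.

\item
On a slice $t=\mathrm{const}>0$ we have $L\dot x=t\tau$, so $\lambda$
restricts to $(1/t-1)^2\langle\xi,\cdot\rangle$. The family of two-forms on
the slices is therefore the deformation familiar from Witten \cite{Wit} and
from Bismut's proof of the localization formula \cite{Bis}. The use of
$\nabla\xi$ in localization goes back to Bott \cite{Bott}. Deformation to
the normal cone has been applied to Witten's deformation of the de Rham
complex by Mohsen \cite{Moh}. What we believe to be new is the use of
\eqref{W} and \eqref{lambda} as a Hamiltonian cobordism.
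\end{Remarks}

Three refinements of the linearization theorem are stated in \cite{GGK1}.
They concern a second group action, stable complex structures, and fixed
points which are not isolated. We obtain them as applications of the same
construction.

\section*{Application 1 -- Commuting group actions}

Let $G$ be a compact Lie group, and suppose that $G\times S^1$ acts on $M$
in a Hamiltonian fashion with moment map $(\mu,\phi)$. For instance, $G$ may
be a torus containing the circle. This time start with a
$G\times S^1$-invariant metric. Each $T_{p_k}M$ is an orthogonal sum of
$S^1$-invariant planes, so we can choose \eqref{coord} to satisfy
\eqref{metric}. Then $W$ and $\lambda$ are $G$-invariant, and
$$
\widetilde\mu^{\,\eta}=\mu^\eta\circ\pi+\lambda(\eta_W),
\qquad\eta\in\mathfrak g,
$$
is a moment map for $\Omega$. It equals $\mu$ on $M$. On $T_{p_k}M$ it
equals
$$
\mu^\eta(p_k)+\langle v,A_{p_k}^{-1}B_\eta v\rangle ,
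$$
where $B_\eta$ is the isotropy action of $\eta$. This is the quadratic
moment map for $\omega_k$ with value $\mu(p_k)$ at the origin. The
$G$-action commutes with the circle and preserves $\Phi$, and
$\widetilde\mu$ is $S^1$-invariant, so both descend to the cuts. Thus every
$W^a$ is a cobordism of Hamiltonian $G$-spaces.

\section*{Application 2 -- Stable complex structures}

Let $J$ be an invariant complex structure on $TM\oplus\RR^\ell$. The
isomorphism \eqref{frame} makes
$$
TW\oplus\RR^{\ell+1}\ \cong\ \CC\oplus\pi^*(TM\oplus\RR^\ell)
$$
an equivariant complex vector bundle. Since $\tau$ is the identity along the
boundary, this stable complex structure restricts to $J$ on $M$ and to the
constant structure $J_{p_k}$ on $T_{p_k}M$. It passes to the cuts by
\eqref{split}. In particular, if $\ell=0$ and the isomorphisms \eqref{coord}
are complex linear, then Theorem \ref{main} holds for stable complex spaces,
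with the standard complex structure on each $\CC^d$.

\section*{Application 3 -- Non-isolated fixed points}

We keep the assumptions on $\phi$ but let the fixed point set $F$ be
arbitrary. Let $\rho\colon N\to F$ be its normal bundle, with the total
space oriented by $TN|_F\cong TM|_F$. Choose an invariant fiber metric and
an invariant metric connection $\nabla$ on $N$. The generator $A$ of the
action on the fibers is skew, invertible and parallel.

\begin{theorem}\label{bundle}
Theorem \ref{main} holds with the linear spaces replaced by $N$, equipped
with the two-form and moment map
$$
\rho^*(\omega|_F)+d\langle v,A^{-1}\nabla v\rangle ,
\qquad \phi\circ\rho+|v|^2 .
$$
\end{theorem}

\begin{proof}
Identify an invariant tubular neighborhood $U$ of $F$ with a neighborhood of
the zero section of $N$. After shrinking $U$, choose an invariant metric on
$M$ for which, on $U$, the vertical spaces carry the fiber metric and are
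orthogonal to the horizontal spaces of $\nabla$. Define $W$ by \eqref{W},
with the extra requirement that $v\in N_x$ when $t=0$.

The part of $W$ where $t>0$ is a copy of $M\times(0,1]$. Orient it by $dt$
followed by the orientation of $M$, and put
$$
\lambda=(1/t-1)\,\langle v,d\pi\rangle .
$$
Then $\lambda(\xi_W)=|v|^2$, and $\lambda$ vanishes at $t=1$.

Over $U$ the vector $\xi(x)=Ax$ is vertical, so there $W$ is defined by the
conditions that $v$ be vertical and that $(1-t)Ax=tv$. Hence $W$ is closed
in $TM\times[0,1]$. Over $U$ it has the parametrization
$$
(y,t)\mapsto(x,v,t)=\bigl(ty,\,(1-t)Ay,\,t\bigr),\qquad y\in N,\ ty\in U,
$$
with smooth inverse $y=x+A^{-1}v$. Since $\langle Ay,y\rangle=0$, in these
coordinates
$$
\lambda=\frac{(1-t)^2}{t}\,\langle Ay,\ t\nabla y+y\,dt\rangle
=(1-t)^2\langle Ay,\nabla y\rangle .
$$
Thus $\lambda$ extends smoothly to $t=0$, where $v=Ay$ and
$\lambda=\langle v,A^{-1}\nabla v\rangle$. The maps $y\mapsto ty$, for
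$t>0$, preserve orientation. So does $y\mapsto Ay$, because an invertible
skew operator has positive determinant. Therefore the orientation extends,
and $\partial W=M\sqcup-N$.

Define $\Omega$ and $\Phi$ by \eqref{forms}. They have the required boundary
values, and the arguments for properness and for regular values in the proof
of Theorem \ref{main} apply unchanged.
\end{proof}

\end{document}
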